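# Norm inflation for the generalized Navier–Stokes equations from one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Cheskidov–Dai theorem on norm inflation from data that are small in $\dot B^{-\alpha}_{\infty,p}$, $p>2$. For a plane-parallel flow, the Navier–Stokes system reduces to a linear scalar equation. Testing this equation against one explicit function gives the growing Fourier coefficient, with an error controlled by the energy inequality. The proof works for every dissipation exponent $\alpha>0$ and produces global smooth solutions.

## 1. Introduction

Let $\alpha,\nu>0$ and $L=\nu(-\Delta)^\alpha$. On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with coordinates $(x,y,z)$, consider

$$
\partial_tu+(u\cdot\nabla)u+\nabla P+Lu=0,\qquad \nabla\cdot u=0. \tag{NS}
$$

We give a new proof of the following theorem.

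**Theorem 1** (Cheskidov–Dai [4, Theorem 1.1]). *Let $\alpha\ge1$, $2<p\le\infty$ and $\delta>0$. There are a smooth $2\pi$-periodic solution $u$ of (NS) and a time $0<T<\delta$ such that*

$$
\|u(0)\|_{\dot B^{-\alpha}_{\infty,p}}\le\delta,
\qquad
\|u(T)\|_{\dot B^{-s}_{\infty,\infty}}\ge\frac1\delta\quad\text{for all }s>0.
$$

### Previous work

For $\alpha=1$, Bourgain and Pavlović [2] discovered norm inflation in $\dot B^{-1}_{\infty,\infty}$, and Yoneda [11] extended it to $p>2$. Sawada [8] revisited their argument by estimating the successive approximations term by term. Wang [10] proved inflation of the $\dot B^{-1}_{\infty,p}$ norm itself for $1\le p\le2$. Barker, Prange and Tan [1] adapted the Bourgain–Pavlović mechanism to symmetry breaking.

More recent results concern other regimes. Luo [6] treats supercritical spaces, and Palasek [7] obtains arbitrary growth from data that are bounded, but not small, in $B^{-1}_{\infty,1}$. For $\alpha>1$, Chen, Liu and Yin [3] prove inflation from data small in $B^{-\sigma}_{\infty,1}$ with $\sigma>\alpha$. Their result includes dimension two, but does not reach the endpoint $\sigma=\alpha$.

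The simplest earlier proof of the full Theorem 1 that I know is the original one [4]. Following [2], it writes $u$ as the sum of the linear evolution, the second Picard iterate and a remainder. The second iterate is split into three families of wave interactions. The remainder requires a kernel bound for the projected fractional heat semigroup, five bilinear estimates and a bootstrap. The proof ends with a continuation criterion and a compatible choice of three exponents.

### What is new

The contribution is a proof that replaces all of these steps by one exact identity, (5) below, and two geometric sums. It uses no kernel bound, no bilinear estimate and no existence theory for the nonlinear equation. It also gives a more precise statement.

**Theorem 2.** *Let $\alpha,\nu>0$. For an integer $n\ge2$, put*

$$
\varepsilon_n=\sqrt{\frac{\log n}{n}},\qquad \Lambda_n=\{2^j:\ 2n<j\le3n\}.
$$

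*Then (NS) has a smooth mean-zero solution $u_n$ on $\mathbb T^3\times[0,\infty)$, with $P=0$ and*

$$
u_n(0)=\varepsilon_n\sum_{k\in\Lambda_n}k^\alpha\cos(kx)\,(0,\,1,\,\cos y),
$$

*that has the following properties.*

**(a)** *For $1\le p\le\infty$,*

$$
\|u_n(0)\|_{\dot B^{-\alpha}_{\infty,p}}=n^{\frac1p-\frac12}\sqrt{2\log n}.
$$

**(b)** *For every $T>0$ there is $n_0=n_0(\alpha,\nu,T)$ such that*

$$
\|u_n(T)\|_{\dot B^{-s}_{\infty,\infty}}\ge\frac{e^{-\nu T}}{9\nu}\log n
\qquad\text{for all }n\ge n_0\text{ and all }s\in\mathbb R.
$$

Theorem 1 follows by taking $T=\delta/2$ and $n$ large. In addition, $\alpha$ may be any positive number, the solutions are global, and one explicit sequence serves every $p>2$ and every prescribed time $T>0$.

The ingredients have known sources. The data are a minor variant of those in [4], which go back to [2]. The reduction of plane-parallel flows to a linear equation is classical; DiPerna and Majda [5] used such flows to study oscillations. To my knowledge, the pressure-free structure of data of this type was already noticed for $\alpha=1$ by Sawada [8]. Adding a small oscillating corrector to a test function is an idea from homogenization, due to Tartar [9].

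### Notation

We write $\langle f\rangle$ for the mean of $f$ over $\mathbb T^3$, and $\|f\|_2=\langle |f|^2\rangle^{1/2}$. Vectors carry the Euclidean norm.

Fix a smooth radial function $\chi$ equal to $1$ for $|\xi|\le\frac32$ and to $0$ for $|\xi|\ge2$. Let $\Delta_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$, and set

$$
\|f\|_{\dot B^{-s}_{\infty,p}}=\Big\|\big(2^{-js}\|\Delta_jf\|_\infty\big)_{j\in\mathbb Z}\Big\|_{\ell^p}.
$$

A Fourier mode with $2^j\le|\xi|\le\frac32\,2^j$ is fixed by $\Delta_j$ and annihilated by every other block. For $p=\infty$, [4] also uses an equivalent norm defined by the heat flow, which we treat in Section 3.

## 2. Proof of Theorem 2

We drop the index $n$. All sums over $k$ run over $\Lambda_n$, and $C$ denotes constants depending only on $\alpha$ and $\nu$.

### Step 1. The solution

Put

$$
a_k(x,t)=\varepsilon k^\alpha e^{-\nu k^{2\alpha}t}\cos kx,\qquad a=\sum_k a_k,
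$$

so that $\partial_ta+La=0$. A field of the form

$$
u=\big(0,\ a(x,t),\ w(x,y,t)\big)
$$

is divergence free and satisfies $(u\cdot\nabla)u=(0,0,a\,\partial_yw)$. Hence it solves (NS), with $P=0$ and the required data, provided that

$$
\partial_tw+a\,\partial_yw+Lw=0,\qquad w(0)=a(0)\cos y. \tag{1}
$$

This linear equation has a global smooth solution, by the following standard argument. Seek $w=\operatorname{Re}\big(f(x,t)e^{iy}\big)$, which has mean zero. With $A=\nu(1-\partial_x^2)^\alpha$, it suffices to solve

$$
f(t)=e^{-tA}a(0)-i\int_0^te^{-(t-\tau)A}\big(a(\tau)f(\tau)\big)\,d\tau .
$$

On each $H^m(\mathbb T)$, the operator $e^{-tA}$ is a contraction, and multiplication by $a(t)$ has norm at most some $M$ independent of $t$. The $l$-th term of the Neumann series therefore has norm at most $\|a(0)\|_{H^m}(Mt)^l/l!$. The series converges in every $H^m$, locally uniformly in $t$, and the equation then gives smoothness in $t$.

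Since $a$ does not depend on $y$, multiplying (1) by $w$ gives $\frac{d}{dt}\|w\|_2^2=-2\langle wLw\rangle\le0$. Thus

$$
\|w(t)\|_2\le\|w(0)\|_2. \tag{2}
$$

### Step 2. The test function

We want to compute the Fourier coefficient $\langle w(T)\sin y\rangle$. For any smooth periodic $\psi$, equation (1) and integration by parts give

$$
\frac{d}{dt}\langle w\psi\rangle=\big\langle w\,(\partial_t-L+a\,\partial_y)\psi\big\rangle. \tag{3}
$$

The choice $\psi=e^{\nu t}\sin y$ would leave the large term $e^{\nu t}a\cos y$ on the right. To cancel it, take

$$
\psi=e^{\nu t}(\sin y+b\cos y),\qquad
b=\sum_k\frac{a_k}{\nu d_k},\qquad
d_k=k^{2\alpha}+(k^2+1)^\alpha-1 .
$$

The functions $\sin y$ and $\cos kx\cos y$ are eigenfunctions of $L$, with eigenvalues $\nu$ and $\nu(k^2+1)^\alpha$. Therefore

$$
(\partial_t-L)(e^{\nu t}\sin y)=0,\qquad
(\partial_t-L)(e^{\nu t}a_k\cos y)=-\nu d_k\,e^{\nu t}a_k\cos y,
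$$

and so $(\partial_t-L)\psi=-e^{\nu t}a\cos y$. Also $a\,\partial_y\psi=e^{\nu t}(a\cos y-ab\sin y)$. Adding these,

$$
(\partial_t-L+a\,\partial_y)\psi=-e^{\nu t}ab\sin y. \tag{4}
$$

At time zero, orthogonality of the trigonometric functions gives

$$
\langle w(0)\psi(0)\rangle=\frac12\langle a(0)b(0)\rangle=\frac{\varepsilon^2}{4\nu}\sum_k\frac{k^{2\alpha}}{d_k}.
$$

Insert (4) into (3) and integrate over $[0,T]$:

$$
e^{\nu T}\langle w(T)\sin y\rangle
=\frac{\varepsilon^2}{4\nu}\sum_k\frac{k^{2\alpha}}{d_k}
-e^{\nu T}\langle w(T)\,b(T)\cos y\rangle
-\int_0^Te^{\nu t}\langle w\,ab\sin y\rangle\,dt. \tag{5}
$$

### Step 3. The size of the three terms

The set $\Lambda_n$ consists of $n$ powers of $2$ lying in $(4^n,8^n]$. Since $k^{2\alpha}/d_k\to\frac12$ as $k\to\infty$ and $\varepsilon^2n=\log n$, the first term on the right of (5) equals $(1+o(1))\frac{\log n}{8\nu}$.

For the other two terms, use the geometric sums

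$$
\sum_kk^\alpha\le C\,8^{\alpha n},\qquad \sum_kk^{-\alpha}\le C\,4^{-\alpha n}.
$$

Together with (2), $\varepsilon\le1$ and $d_k\ge k^{2\alpha}$, they give

$$
\|w(t)\|_2\le C\,8^{\alpha n},\qquad
\int_0^\infty\|a(t)\|_\infty\,dt\le C\,4^{-\alpha n},\qquad
\|b(t)\|_\infty\le C\,4^{-\alpha n}\exp(-\nu\,16^{\alpha n}t).
$$

The last two terms of (5) are therefore bounded in absolute value by

$$
Ce^{\nu T}\,2^{\alpha n}\exp(-\nu\,16^{\alpha n}T)
\qquad\text{and}\qquad
Ce^{\nu T}\,2^{-\alpha n},
$$

respectively. For fixed $T>0$, both tend to $0$. Hence

$$
\langle w(T)\sin y\rangle=(1+o(1))\,\frac{e^{-\nu T}}{8\nu}\log n\qquad(n\to\infty). \tag{6}
$$

### Step 4. The Besov norms

The operator $\Delta_0$ is self-adjoint and fixes $\sin y$. So for every real $s$,

$$
\|u(T)\|_{\dot B^{-s}_{\infty,\infty}}\ge\|\Delta_0w(T)\|_\infty\ge\langle(\Delta_0w(T))\sin y\rangle=\langle w(T)\sin y\rangle .
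$$

With (6), this proves (b).

The summand of $u(0)$ with $k=2^j$ has frequencies of length $k$ and $\sqrt{k^2+1}\le\frac32k$. It therefore equals $\Delta_ju(0)$, and its supremum norm is $\sqrt2\,\varepsilon\,2^{j\alpha}$. There are $n$ such summands, so $\|u(0)\|_{\dot B^{-\alpha}_{\infty,p}}=\sqrt2\,\varepsilon\,n^{1/p}$. This proves (a). $\qquad\blacksquare$

## 3. The heat-flow norm

For $s>0$, [4] defines the $\dot B^{-s}_{\infty,\infty}$ norm as

$$
N_s(f)=\sup_{\tau>0}\tau^{s/(2\alpha)}\big\|e^{-\tau(-\Delta)^\alpha}f\big\|_\infty .
$$

Theorem 1 holds for this norm too, uniformly in $s$. Taking $\tau=1$ and pairing with $\sin y$ gives

$$
N_s(u(T))\ge e^{-1}\langle w(T)\sin y\rangle\qquad\text{for all }s>0,
$$

and the right side tends to infinity by (6). For the data, the numbers $\rho_k=\tau^{1/2}k^\alpha$ form a geometric progression with ratio $2^\alpha$. Hence

$$
N_\alpha(u(0))\le\sqrt2\,\varepsilon\sup_{\tau>0}\sum_k\rho_ke^{-\rho_k^2}
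\le\sqrt2\,\varepsilon\sup_{\tau>0}\sum_k\min(\rho_k,\rho_k^{-1})\le C\varepsilon\longrightarrow0 .
$$

## References

1. T. Barker, C. Prange and J. Tan, *On symmetry breaking for the Navier–Stokes equations*, arXiv:2302.02836.
2. J. Bourgain and N. Pavlović, *Ill-posedness of the Navier–Stokes equations in a critical space in 3D*, J. Funct. Anal. 255 (2008), 2233–2247.
3. Z. Chen, S. Liu and Z. Yin, *Non-uniqueness for the hyperdissipative Navier–Stokes equations with arbitrarily small subcritical data*, arXiv:2605.29934.
4. A. Cheskidov and M. Dai, *Norm inflation for generalized Navier–Stokes equations*, Indiana Univ. Math. J. 63 (2014), 869–884; arXiv:1212.3801.
5. R. J. DiPerna and A. J. Majda, *Oscillations and concentrations in weak solutions of the incompressible fluid equations*, Comm. Math. Phys. 108 (1987), 667–689.
6. X. Luo, *Sharp norm inflation for 3D Navier–Stokes equations in supercritical spaces*, arXiv:2504.08288.
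7. S. Palasek, *Arbitrary norm growth in the 3D Navier–Stokes equations*, arXiv:2509.18595.
8. O. Sawada, *Term-wise estimates for the norm inflation solutions to the Navier–Stokes equations*, Preprint 2634, Fachbereich Mathematik, TU Darmstadt.
9. L. Tartar, *The General Theory of Homogenization: A Personalized Introduction*, Springer, 2009.
10. B. Wang, *Ill-posedness for the Navier–Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$*, Adv. Math. 268 (2015), 350–372; arXiv:1403.2461.
11. T. Yoneda, *Ill-posedness of the 3D-Navier–Stokes equations in a generalized Besov space near $BMO^{-1}$*, J. Funct. Anal. 258 (2010), 3376–3387.
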